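# Minimax localisation and confidence sets for change points in nonparametric time series regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a change in a nonparametric regression function can be dated when the data are dependent and the covariate distribution varies arbitrarily in time. The minimax error has three regimes. Our bounds match up to constants for every Hölder smoothness in dimensions up to four, and for Lipschitz functions in every dimension. We also give an adaptive procedure for an unknown number of changes, its limit laws, and asymptotically exact confidence sets that need no stationarity. The procedures cover nonlinear autoregressions.

## 1. Introduction

We observe $Z_t=(X_t,Y_t)\in\mathbb R^d\times\mathbb R$ with
$$Y_t=m_t(X_t)+\varepsilon_t,\qquad t=1,\dots,n.$$
After an unknown time $\tau$, the unknown regression function switches from $m_-$ to $m_+$. Let $\kappa$ be the $L^2$ norm of the jump $\delta=m_+-m_-$.

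**Previous results.** Mohr and Selk (arXiv:1909.07178) treat one change of fixed size. They prove $\hat\tau-\tau=O_P(1)$ when the covariate law is constant on each side of the change, but only $\hat\tau-\tau=o_P(n)$ for autoregressions. They leave limit laws, confidence intervals and multiple changes untreated. Related estimators are due to Delgado and Hidalgo (2000), Yang, Li and Zhang (2020), and Nie and Nicolae (2022).

Sharper results are known in neighbouring models.

- The rate $\kappa^{-2}$ is optimal for a scalar mean (see Verzelen, Fromont, Lerasle and Reynaud-Bouret 2023). It is attained, with limit laws, in linear regression (Bai 1997) and sparse linear regression with dependence (Xu, Wang, Zhao and Yu 2024).
- For changes in a smooth marginal density, Madrid Padilla, Yu, Wang and Rinaldo (2022) give localisation bounds. Madrid Padilla, Xu, Wang, Madrid Padilla and Yu (2023) give limit laws under mixing.
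- For high-dimensional means, an analogue of our second regime appears in Korostelev and Lepski (2008) and Wang and Shao (2023).

Apart from Mohr and Selk, these attributions are from memory.

**What is new.** Theorem 1 gives the minimax error as a function of sample size, jump, smoothness and dimension, without logarithmic gaps. It shows that covariate drift costs nothing above smoothness $d/4$, and makes the problem polynomially harder below it. Theorem 2 and Corollary 3 provide the autoregressive rate, limit laws, confidence sets and multiple changes. To my knowledge these results are new, and Theorem 1 is new even for independent observations.

**Scope.** Our estimators differ from that of Mohr and Selk. We drop stationarity and smoothness of the covariate densities, but assume geometric mixing and work on a fixed box. One parameter range in Theorem 1, possible only for $d\ge5$, remains open. Constants and logarithmic side conditions are not optimised.

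## 2. Results

Let $Q=[0,1]^d$. The symbols $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\infty$ refer to Lebesgue measure on $Q$. All scores and basis functions are set to zero outside $Q$. The law of the data may depend on $n$.

Fix $\beta>0$ and $A\ge\max(10,\beta)$, and let $\mathcal G_t=\sigma(Z_1,\dots,Z_{t-1},X_t)$.

**(A1)** On $\{X_t\in Q\}$, $E[\varepsilon_t\mid\mathcal G_t]=0$ and $E[\varepsilon_t^2\mid\mathcal G_t]\le A$.

**(A2)** On $Q$, $X_t$ has a density $f_t$ with $1/A\le f_t\le A$. For $|s-t|\ge A$, the pair $(X_s,X_t)$ has density at most $A$ on $Q^2$.

**(A3)** The absolute regularity coefficients satisfy $\mathfrak b(i)\le Ae^{-i/A}$. Here $\mathfrak b(i)$ is the maximum over $t$ of the total variation distance between the law of $((Z_s)_{s\le t},(Z_s)_{s\ge t+i})$ and the product of its two marginals.

**(A4)** On $Q$, each $m_t$ has $\beta$-Hölder norm at most $A$. It changes exactly after times $\tau_1<\dots<\tau_K$, which are at least $\Delta$ from each other and from $0$ and $n$.

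Put $\ell=\lceil\log^2n\rceil$ and $D(\kappa)=\kappa^{-d/\beta}$. Constants $c,C>0$ depend only on $A,\beta,d$.

**Theorem 1 (minimax error).** Let $0<\kappa_*\le1$ and $D=D(\kappa_*)$. Let $\mathcal P$ consist of the laws satisfying (A1)–(A4) with $K=1$, $\Delta=n/4$ and $\kappa\ge\kappa_*$. Define
$$r^*=\min\left\{n,\ \frac1{\kappa_*^2}+\frac1{\kappa_*^4}\frac Dn+\frac1{\kappa_*^4}\Big(\frac Dn\Big)^3\right\}.$$

(a) For all $\beta,d$, all $\kappa_*\le c$ and all $n\ge C$,
$$\inf_{\hat\tau}\sup_{\mathcal P}P(|\hat\tau-\tau|\ge cr^*)\ge1/4.$$

(b) Suppose $\beta\le1$, or $\beta>d/4$, or $D\le n/\ell^9$. Then some estimator satisfies
$$\sup_{\mathcal P}P(|\hat\tau-\tau|\ge xr^*)\le C/x\qquad\text{for all }x>0.$$

(c) On the subclass of independent observations with a common covariate density, both bounds hold for all $\beta,d$ with the cubic term deleted.

The three regimes are:

| Jump | Order of $r^*$ |
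|---|---|
| $\kappa_*\ge n^{-\beta/(2\beta+d)}$ | $\kappa_*^{-2}$, as if $m_\pm$ were known |
| $n^{-\beta/d}\le\kappa_*\le n^{-\beta/(2\beta+d)}$ | $\min(n,\ n^{-1}\kappa_*^{-4-d/\beta})$ |
| $\kappa_*\le n^{-\beta/d}$ | $\min(n,\ n^{-3}\kappa_*^{-4-3d/\beta})$ |

For $\beta>d/4$, the fraction $\tau/n$ is consistently estimable exactly when $\kappa_*\gg n^{-2\beta/(4\beta+d)}$, which is Ingster's testing rate. Thus a change can be dated even when its shape cannot be estimated. For $\beta\le\min(1,d/4)$ the threshold is $n^{-4\beta/(4\beta+3d)}$. The only case without a matching upper bound is $1<\beta\le d/4$ with $D>n/\ell^9$.

For adaptation and inference we add:

**(E)** On $\{X_t\in Q\}$, $E[\varepsilon_t^2\mid\mathcal G_t]\ge1/A$ and $E[e^{|\varepsilon_t|/A}\mid\mathcal G_t]\le A$.

Each of our estimators is the smallest minimiser of a criterion
$$\Psi(k)=\sum_{t\le k}\psi_t-\sum_{t\le\tau}\psi_t,$$
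built from scores $\psi_t$ on an interval $W$. The second sum is only a normalisation. An oracle knowing $m_\pm$ would use the least squares scores
$$\psi_t^\circ=\delta(X_t)\{Y_t-\tfrac12(m_-+m_+)(X_t)\}\mathbf 1_Q(X_t).$$
Write $\Psi^\circ$ and $\hat\tau^\circ$ for its criterion and estimator between the neighbouring changes. Finally, set
$$r(\kappa)=\kappa^{-2}+\frac{D(\kappa)}{\Delta\kappa^4},\qquad p_t(x)=f_t(x)E[\varepsilon_t^2\mid X_t=x].$$

**Theorem 2 (adaptation and inference).** Consider any sequence of laws satisfying (A1)–(A4) and (E), with $\Delta\ge n^{1/A}$, all jumps at least $\kappa_*\in(0,1]$, and
$$r(\kappa_*)+D(\kappa_*)\le\Delta/\ell^9.\tag{1}$$
Fix $\alpha\in(0,1)$ and any $a_n\to\infty$ with $a_n\le\ell$. The procedure of Section 8 uses $A,\Delta,\kappa_*$, but not $\beta$, $K$ or the actual jumps. It satisfies $P(\hat K=K)\to1$. For any one of the changes $\tau$, with jump $\kappa$ and $r=r(\kappa)$, the following hold.

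(a) **Rate.** $\hat\tau-\tau=O_P(r)$.

(b) **Confidence set.** The set $\mathcal C$ in (10) satisfies
$$P(\tau\in\mathcal C)\to1-\alpha,\qquad \max_{k\in\mathcal C}|k-\tau|=O_P(r+a_n\sqrt r).$$

(c) **Vanishing jumps.** Suppose $\kappa\to0$ and, for every $T$,
$$\max_{|t-\tau|\le Tr}\big(\|f_t-f_\tau\|_\infty+\|p_t-p_\tau\|_\infty\big)\to0.$$
Let $g$ be the procedure's estimate of $\delta$ and $\mathbb W$ a two-sided Brownian motion. Then
$$\frac{\langle g\delta,f_\tau\rangle^2}{\langle g^2,p_\tau\rangle}(\hat\tau-\tau)\Rightarrow\operatorname*{argmin}_{u\in\mathbb R}\{\mathbb W(u)+|u|/2\}.$$

(d) **Oracle equivalence.** If $\kappa\Delta^{\beta/(2\beta+d)}\to\infty$, then for every $T$,
$$\max_{|k-\tau|\le T\kappa^{-2}}|\Psi(k)-\Psi^\circ(k)|\to_P0,$$
and $g$ may be replaced by $\delta$ in (c).

(e) **Fixed jumps.** Suppose $m_\pm$ are fixed and the finite-dimensional laws of $(Z_{\tau+t})_t$ converge in total variation to those of a process $Z^*$. Suppose that, for $Z^*$, the sum of oracle scores over any finite interval containing a visit to $Q$ is almost surely nonzero. Then $P(\hat\tau=\hat\tau^\circ)\to1$, and $\hat\tau-\tau$ converges in law to the smallest minimiser of the oracle criterion of $Z^*$.

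The number of changes may grow polynomially in $n$. For $\beta>d/4$, condition (1) holds as soon as $\kappa_*$ exceeds $\Delta^{-2\beta/(4\beta+d)}$ by a suitable logarithmic factor. Coverage in (b) is uniform, since the sequence of laws is arbitrary.

**Corollary 3 (autoregressions).** Let $X_t=(Y_{t-1},\dots,Y_{t-d})$ and $\varepsilon_t=\sigma(X_t)\zeta_t$. Assume:

- the $\zeta_t$ are i.i.d. and centred, with a fixed positive, uniformly continuous density and an exponential moment;
- $\sigma$ is fixed, bounded and bounded away from zero;
- $m_t$ changes only after the $\tau_i$, and $|m_t(x)|\le\vartheta|x|_\infty+C_0$ with fixed $\vartheta<1$ and $C_0$;
- the recursion starts from $X_{1-d}$, independent of the innovations and with bounded first moment, and $m_t=m_1$ for $t\le0$.

Then (A1)–(A3) and (E) hold for large $A$. The hypotheses of Theorem 2(c) hold if $\sup_{\mathbb R^d}|\delta|\to0$. Those of (e) hold if $m_\pm$ are fixed and $\delta\ne0$ almost everywhere on $Q$.

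In particular, every fixed jump on $Q$ in such an autoregression satisfying (A4) with $\Delta\asymp n$ is dated with error $O_P(1)$.

## 3. Tools

We take $n$ large throughout. A probability is *negligible* if it is $O(n^{-p})$ for every $p$.

**Decoupling.** Take intervals separated by gaps of at least $\ell$. By induction from (A3), their joint law is within the negligible distance $n\mathfrak b(\ell)$ of the product of their laws. We may therefore treat them as independent. Each interval retains (A1)–(A3), and (E) when assumed, for its own filtration.

Let $\mathcal T$ be the $\sigma$-field of training data independent of the observations in $W$. Let $\mathcal F_t$ be generated by $\mathcal T$ and the observations in $W$ up to time $t$. Call $(\eta_t)_{t\in W}$ **$v$-bounded** if, for every interval $I\subset W$,
$$E\max_{\text{intervals }I'\subset I}\Big|\sum_{t\in I'}\eta_t\Big|^2\le v|I|.$$
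A sum of boundedly many such sequences is $Cv$-bounded. We may prove such a bound given $\mathcal T$ and then average.

**Lemma 4.**

(i) If $\eta_t$ is adapted, $E[\eta_t\mid\mathcal T]=0$ and $\|E[\eta_t\mid\mathcal F_{t-i}]\|_{L^2}\le\gamma_i$ for $i\ge0$, then $\eta$ is $16(\sum_i\gamma_i)^2$-bounded.

(ii) Let $\eta_t$ be a nonrandom function of $Z_t$, with $\|\eta_t\|_{L^2}\le s_2$ and $\|\eta_t\|_{L^4}\le s_4$. For every $T\ge2$, $\eta-E\eta$ is $C(s_2\log T+s_4/T)^2$-bounded.

(iii) If $|W|\le CN$ and $E\eta_t^2\le v/N$, then $\eta$ is $Cv$-bounded.

*Proof.* Part (i) is McLeish's (1975) argument. Write
$$\eta_t=\sum_{i\ge0}\big(E[\eta_t\mid\mathcal F_{t-i}]-E[\eta_t\mid\mathcal F_{t-i-1}]\big).$$
For fixed $i$ the summands are martingale differences of norm at most $\gamma_i$. Apply Doob's and Minkowski's inequalities.

For (ii), Davydov's inequality $|\operatorname{Cov}(U,V)|\le C\mathfrak b(i)^{1/4}\|U\|_{L^2}\|V\|_{L^4}$, for variables at lag $i$, permits $\gamma_i=\min(s_2,Cs_4\mathfrak b(i)^{1/4})$. Split the sum at $i=4A\log T$.

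Part (iii) is Minkowski's inequality. ∎

Let $I(k)=(\min(k,\tau),\max(k,\tau)]$. Put $\mathrm s_t=-1$ for $t\le\tau$ and $\mathrm s_t=1$ otherwise, so that $\Psi(k)=\sum_{I(k)}\mathrm s_t\psi_t$.

**Lemma 5.** If $\eta$ is $v$-bounded and $\mu,y>0$, then
$$P\Big(\exists k:\ |k-\tau|\ge y,\ \Big|\sum_{I(k)}\eta_t\Big|\ge\mu|k-\tau|\Big)\le\frac{8v}{\mu^2y}.$$
If $\mathrm s_t\psi_t\ge\mu+\eta_t$ on $W$, the same bound holds for $P(|\hat\tau-\tau|\ge y)$.

*Proof.* On either side of $\tau$, the range $2^iy\le|k-\tau|<2^{i+1}y$ contributes at most $v2^{i+1}y/(\mu2^iy)^2$. Sum over $i\ge0$. For the second claim use $\Psi(\hat\tau)\le0$. ∎

**Approximation.** Let $V_j$ be the piecewise polynomials of degree at most $\lceil A\rceil$ on dyadic cubes of side $2^{-j}$. Let $D_j\asymp2^{jd}$ be its dimension and $\Pi_j$ the orthogonal projection onto it. Scaling and Taylor's theorem give
$$\|\Pi_ju\|_\infty\le C\min(\|u\|_\infty,\sqrt{D_j}\|u\|),\qquad \|m_t-\Pi_jm_t\|_\infty\le CD_j^{-\beta/d}.$$
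Optimising $\|\delta\|_\infty\le C(\sqrt{D_j}\kappa+D_j^{-\beta/d})$ over $j$ gives
$$\|\delta\|_\infty\le C\kappa^\nu,\qquad \nu=2\beta/(2\beta+d).\tag{2}$$

## 4. A regression estimator with predictable weights

Ordinary least squares weights depend on future covariates, and hence, in an autoregression, on the errors they multiply. We avoid this by adapting the decorrelation idea of Deshpande, Mackey, Syrgkanis and Taddy (2018). Blocks of decreasing length prevent a logarithmic loss in variance.

Take a window of length $N\asymp\Delta\ge n^{1/A}$. Let $J$ be the largest level with $D_J\le N/\ell^8$, and put $\omega=D_J^{-\beta/d}\le n^{-c}$. Identify $V_J$ with $\mathbb R^{D_J}$ through an orthonormal basis $\phi$ whose elements each live on one cube.

In the window, take consecutive blocks $I_1,\dots,I_\ell$ of lengths $N_h=\lfloor N/(2h^2)\rfloor$. Define
$$G_h=\frac1{N_h}\sum_{t\in I_h}\phi(X_t)\phi(X_t)^\top,\qquad R_0=\mathrm{Id},\qquad R_h=R_{h-1}\Big(\mathrm{Id}-\frac{G_h}{2A}\Big),$$
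$$\tilde m=\sum_{h=1}^\ell\frac{R_{h-1}}{2AN_h}\sum_{t\in I_h}\phi(X_t)Y_t.$$

**Lemma 6.** Suppose $m_t=m$ on the window. Outside an event of negligible probability, $\tilde m=m+b+\xi$. Here $b$ and $\xi\in V_J$ depend only on the window, $\|b\|_\infty\le C\omega$ surely, and for nonrandom $u$,
$$E\langle\xi,u\rangle^2\le C\|u\|^2/N.\tag{3}$$
In particular $E(\Pi_j\xi)(x)^2\le CD_j/N$ for $j\le J$. Under (E), also
$$P\big(|\langle\xi,u\rangle|>x\|u\|/\sqrt N\big)\le Ce^{-cx}.\tag{4}$$

*Proof.* Call $G_h$ good if its spectrum lies in $[1/(2A),2A]$. It is block diagonal with blocks of bounded size, and $EG_h$ has spectrum in $[1/A,A]$. The entries of $\phi(X_t)\phi(X_t)^\top$ have size and variance at most $CD_J$.

Split $I_h$ into arithmetic progressions of step $\ell$ and decouple each. By Bernstein's inequality, an entry averaged over a progression deviates from its mean by a given small constant with probability at most $2\exp(-cN/(\ell^3D_J))$. Hence all $G_h$ are good outside an event of negligible probability. While they are good, $\|R_h\|_{\rm op}\le\varrho^h$, where $\varrho=1-1/(4A^2)$.

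For $t\in I_h$, let $\iota_t$ indicate that $G_1,\dots,G_{h-1}$ are good and
$$N_h^{-1}\sum_{s\in I_h,\,s\le t}\phi(X_s)\phi(X_s)^\top\preceq2A\,\mathrm{Id}.$$
Set $w_t=\iota_tR_{h-1}\phi(X_t)/(2AN_h)$ and $\xi=\sum_tw_t\varepsilon_t$. The weights are $\mathcal G_t$-measurable, and surely
$$\sum_t\langle w_t,u\rangle^2\le C\|u\|^2\sum_h\varrho^{2(h-1)}/N_h\le C\|u\|^2/N.$$
This proves (3). Under (E), $E[e^{z\varepsilon_t}\mid\mathcal G_t]\le e^{Cz^2}$ for $|z|\le c$ on $\{X_t\in Q\}$. The exponential supermartingale then gives (4).

On the good event all $\iota_t$ equal one. Since $\sum_hR_{h-1}G_h/(2A)=\mathrm{Id}-R_\ell$,
$$\tilde m-\xi=\Pi_Jm-R_\ell\Pi_Jm+\sum_h\frac{R_{h-1}}{2AN_h}\sum_{t\in I_h}\phi(X_t)(m-\Pi_Jm)(X_t).$$
A cube of volume $v$ contains at most $2AvN_h$ points of $I_h$, and $|\phi|\le Cv^{-1/2}$. On this cube the $h$th summand therefore has coefficient norm at most $C\varrho^{h-1}\omega\sqrt v$, and sup norm at most $C\varrho^{h-1}\omega$. Likewise $\|R_\ell\Pi_Jm\|_\infty\le C\varrho^\ell\le C\omega$. Take $b=\tilde m-m-\xi$ on the good event and $b=0$ otherwise. ∎

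From now on we replace $\tilde m$ by $m+b+\xi$ in the analysis, at negligible cost. Differences of two estimators obey the same bounds.

## 5. Localisation at a given resolution

Suppose $W$ contains one change and $|W|\le CN$. Take two training windows before $W$ with regression function $m_-$, and two after it with $m_+$. Separate all five intervals by gaps of at least $\ell$.

One left–right pair gives an estimate $\tilde\delta=\delta+b+\xi$. The other gives $\tilde m_\pm=m_\pm+e_\pm$, where $e_\pm=b_\pm+\xi_\pm$. For $j\le J$ put
$$g=\Pi_j\tilde\delta,\qquad \psi_t=g(X_t)\{Y_t-\tfrac12(\tilde m_-+\tilde m_+)(X_t)\}.\tag{5}$$
The use of separate samples and an undersmoothed nuisance estimate follows Newey and Robins (2018).

**Proposition 7.** Suppose $\kappa\ge n^{-1/2}$, $\omega=o(\kappa)$ and
$$\|\delta-\Pi_j\delta\|\le\kappa/(2A^2).\tag{6}$$
Put $v=\kappa^2+D_j/N$. Up to a negligible term, $P(|\hat\tau-\tau|\ge y)\le Cv/(\kappa^4y)$.

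*Proof.* With all functions evaluated at $X_t$,
$$\psi_t=g\varepsilon_t+\tfrac12\mathrm s_tg\delta-\tfrac12g(e_-+e_+).\tag{7}$$
Since $E\|g\|^2\le Cv$, the first term is $Cv$-bounded by Lemma 4(i).

Let $\mu_t=\langle\delta\Pi_j\delta,f_t\rangle$. By (6), $\kappa^2/(2A)\le\mu_t\le A\kappa^2$. The other terms have conditional means determined by
$$\begin{aligned}\langle g\delta,f_t\rangle&=\mu_t+O(\kappa\omega)+\langle\xi,\Pi_j(\delta f_t)\rangle,\\ \langle ge_\pm,f_t\rangle&=O(\kappa\omega)+\langle\xi,\Pi_j(b_\pm f_t)\rangle+\langle\xi_\pm,gf_t\rangle.\end{aligned}\tag{8}$$
The $O$-bounds hold surely. Each random inner product has independent arguments, so its second moment is at most $Cv/N$ by (3). These inner products are $Cv$-bounded by Lemma 4(iii).

It remains to bound the fluctuations about these means, using Lemma 4(ii) given $\mathcal T$.

- For $u=ge_\pm$ or $u=\delta(g-\Pi_j\delta)$, Lemma 6 and independence give $E\|u\|^2\le Cv\ell^{-8}$ and $E\|u\|_\infty^2\le Cn^2$. Take $T=n^2$.
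- For $u=\delta\Pi_j\delta$, (2) gives $\|u\|\le C\kappa^{1+\nu}$ and $\|u\|_\infty\le C$. Take $T=2+1/\kappa$.

In each case the conditionally centred $u(X_t)$ is $Cv$-bounded. Thus $\mathrm s_t\psi_t\ge\kappa^2/(8A)+\eta_t$ with $\eta$ being $Cv$-bounded. Apply Lemma 5. ∎

**Proof of Theorem 1(b) when $D\le n/\ell^9$ or $\beta>d/4$.** We may assume $r^*<n$ and $x\le n$, so negligible terms are absorbed in $C/x$. Then $\kappa_*\ge n^{-1/2}$ and $D^{1+4\beta/d}\le n^2$. For $\beta>d/4$, the latter implies $D\le n/\ell^9$.

Take $W=(n/8,7n/8]$ and $N=\lfloor n/40\rfloor$. Choose $D_j\asymp D$ large enough that (6) holds for all $\kappa\ge\kappa_*$. Then $j\le J$ and $\omega=o(\kappa_*)$, so Proposition 7 applies. ∎

**Proof of the upper bound in Theorem 1(c).** Use the same windows and level, now without requiring $j\le J$. Let $f$ be the common density and $\phi$ an orthonormal basis of $V_j$.

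Let $g$ be the right-window average of $Y_t\phi(X_t)$ minus its left-window average, using the first pair. Let $\bar c$ be the average of $g(X_t)Y_t$ over the second pair. Use the scores $\psi_t=g(X_t)Y_t-\bar c$ for every $t\in W$, with $g=0$ off $Q$.

Here $Eg=\Pi_j(f\delta)$, whose norm is at least $\langle f\delta,\Pi_j\delta\rangle/\kappa\ge\kappa/(2A)$. Hence
$$E[\mathrm s_t\psi_t]=\tfrac12\|\Pi_j(f\delta)\|^2\ge c\kappa^2.$$
With $v=\kappa^2+D_j/N$, independence gives
$$E\|g\|^2\le Cv,\qquad \operatorname{Var}\langle g,f\delta\rangle\le Cv/N,\qquad E\operatorname{Var}(\bar c\mid g)\le Cv/N.$$
By Lemma 4(i) and (iii), $\psi-E\psi$ is $Cv$-bounded. Apply Lemma 5. ∎

## 6. The upper bound with sparsely occupied cubes

We finish Theorem 1(b) by treating $\beta\le1$, $D>n/\ell^9$ and $r^*<n$.

Partition $Q$ into $B\asymp D$ equal cubes on which $m_\pm$ oscillate by at most $\omega=c_1\kappa_*$, with $c_1$ a small constant. Keep $W=(n/8,7n/8]$. Take training sets $1,3$ before $W$ and $2,4$ after it. Each has $N\asymp n$ observations, arranged in blocks of length $\ell$ with gaps $\ell$. Decouple all blocks and $W$.

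Put $q=\lceil N/B\rceil$ and $\pi=\min(1,N/B)$. For a cube $z$, let $N_z^i$ count its visits in set $i$, and define
$$O_z^i=\frac{\min(N_z^i,q)}q,\qquad S_z^i=\frac1q\sum_{\text{first }\min(N_z^i,q)\text{ visits}}Y_t=O_z^i\bar m_z^i+\xi_z^i.$$
Here $\bar m_z^i$ averages the regression values at those visits (take any value of the regression function on $z$ if there are none). The term $\xi_z^i$ collects the errors.

Being among the first $q$ visits is a $\mathcal G_t$-measurable event. Therefore
$$E\xi_z^i\xi_{z'}^i=0\quad(z\ne z'),\qquad E(\xi_z^i)^2\le C\pi/q.$$
Also $c\pi\le EO_z^i\le A\pi$. For the lower bound, (A2) gives $EN_z^i\ge N/(AB)$ and $E(N_z^i)^2\le C(N/B+N^2/B^2)$. By Paley–Zygmund, $N_z^i\ge N/(2AB)$ with probability at least $c\pi$, and then $O_z^i\ge1/(4A)$.

For $X_t\in z$, suppressing the index $z$, use the score
$$\psi_t=(O^1S^2-O^2S^1)\sum_{i=3,4}(O^iY_t-S^i).$$
Each term needs only three training observations in the cube. Its two factors expand as
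$$O^1O^2(\bar m^2-\bar m^1)+O^1\xi^2-O^2\xi^1$$
and
$$\sum_{i=3,4}\{O^i\varepsilon_t+O^i(m_t(X_t)-\bar m^i)-\xi^i\}.$$
Set $v=\pi^3(\ell\kappa^2+1/q)$. We sort the products into three groups.

**Terms containing $\varepsilon_t$.** These are martingale differences with second moment at most $Cv$, so they are $Cv$-bounded.

**Other terms containing some $\xi^i$.** Write such a term as $\Gamma_t(X_t)$. It has a factor $\xi^i$ independent of its other factors. Hence $E\Gamma_t(x)\Gamma_t(x')=0$ for $x,x'$ in different cubes. Moreover,
$$E\Gamma_t(x)^2\le C\pi^3q^{-1}\{\delta(x)^2+\omega^2+q^{-1}\}\le Cv.$$
Orthogonality and Cauchy–Schwarz on each cube give
$$E\langle\Gamma_t,f_t\rangle^2\le CB^{-1}E\|\Gamma_t\|^2\le Cv/(qB)\le Cv/N.$$
So the conditional means are $Cv$-bounded.

For the fluctuations, let $\Lambda=P(X_t\in\cdot\mid\mathcal F_{t-h})-P(X_t\in\cdot)$. This random signed measure is independent of $\mathcal T$. Orthogonality gives
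$$E\Big(\int\Gamma_t\,d\Lambda\Big)^2\le Cv\,E\sum_z|\Lambda|(z)^2\le Cv\,e^{-h/A}.$$
By Lemma 4(i), the fluctuations are $Cv$-bounded too.

**The remaining terms.** For $t>\tau$ their sum is at least $u(X_t)$, where
$$u=O^1O^2O^3\delta^2-3O^1O^2(O^3+O^4)(\omega|\delta|+\omega^2).$$
For $t\le\tau$ the same bound holds for minus their sum, with sets 3 and 4 interchanged. For small $c_1$, $Eu(X_t)\ge c\pi^3\kappa^2$.

We have $E\|u\|^2\le C\pi^3\kappa^2$ and $\|u\|_\infty\le C$. Also $v\ge n^{-4}$, because $r^*<n$. Lemma 4(ii) with $T=n^2$ shows that $u(X_t)-\langle u,f_t\rangle$ is $Cv$-bounded.

The mean $\langle u,f_t\rangle$ is a sum of terms $\sum_zw_zO_z^1O_z^2O_z^i$, with nonrandom weights satisfying $\sum_zw_z^2\le C\kappa^2/B$. Resampling one block removes and inserts at most $2\ell$ points in total, each changing one $O_z$ by at most $1/q$. The change in such a term thus has second moment at most $C\ell^2q^{-2}B^{-1}\pi^2\sum_zw_z^2$. The Efron–Stein inequality gives
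$$\operatorname{Var}\langle u,f_t\rangle\le C\frac N\ell\cdot\frac{\ell^2\pi^2\kappa^2}{q^2B^2}\le\frac{C\ell\pi^3\kappa^2}N\le\frac{Cv}N.$$
Hence $u(X_t)-Eu(X_t)$ is $Cv$-bounded.

Lemma 5 now applies with $\mu=c\pi^3\kappa^2$. Since $q\le C\ell^9$ and $\kappa_*\le(\ell^9/n)^{\beta/d}$,
$$\frac v{\mu^2}\le\frac C{\pi^3}\Big(\frac\ell{\kappa_*^2}+\frac1{q\kappa_*^4}\Big)\le\frac C{\pi^3q\kappa_*^4}\le Cr^*.\qquad∎$$

## 7. Lower bounds

Put $t_0=\lceil n/2\rceil$ and $L=\lfloor c_2r^*\rfloor$, with $c_2$ small. For small $\kappa_*$ and large $n$, $L\ge1$. Call the times in $(t_0,t_0+L]$ *middle* and the others *outer*.

We compare two mixtures of laws of independent observations, with changes at $t_0$ and $t_0+L$. Let $\mathsf H^2=\int(\sqrt{dP}-\sqrt{dP'})^2$, which is subadditive over products. If $\mathsf H^2\le1/16$, every estimator errs by at least $L/2$ with probability at least $3/8$ under one mixture. We choose the construction according to the largest of the three terms in $r^*$. Each bound below is then at most $1/16$ for small $c_2$.

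**First term.** Use uniform covariates, standard normal errors, $m_-=0$ and $m_+=\kappa_*$. Then $\mathsf H^2\le L\kappa_*^2/2$.

For the other terms, fix a nonzero smooth $0\le\varphi\le1$ supported in the interior of the left half of $Q$. Put $b=2\kappa_*/\|\varphi\|\le1/4$. Partition $Q$ into $B\asymp D$ equal cubes, with rescaled copies $\varphi_z$ of $\varphi$. Choose $B/D$ small enough that $b\sum_zc_z\varphi_z$ has Hölder norm at most $A$ whenever all $|c_z|\le2$.

**Second term.** Keep uniform covariates and normal errors. Let $m_\pm=\pm b\sum_z\zeta_z\varphi_z$, with independent uniform signs $\zeta_z$. Given the covariates, both mixtures factor over cubes. In one cube set
$$U=b\sum_{\rm outer}\mathrm s_t\varphi_z(X_t)Y_t,\qquad V=b\sum_{\rm middle}\varphi_z(X_t)Y_t.$$
Let $p$ and $p'$ be the corresponding sums of $b^2\varphi_z(X_t)^2$.

The two likelihoods are proportional to $\cosh(U\pm V)$. Their densities relative to their average are therefore $1\pm\tanh U\tanh V$. Under that average, $U$ and $V$ are independent, and
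$$E\tanh^2U\le\min(1,p+p^2)\le2p,$$
with the same bound for $V$ and $p'$. Since $(\sqrt{1+x}-\sqrt{1-x})^2\le2x^2$, the cube contributes at most $8pp'$. Summing and averaging over covariates gives
$$\mathsf H^2\le8b^4nL/B.$$
These two constructions also prove the lower bound in Theorem 1(c).

**Third term.** Here $D\ge n$, so $n/B\le C$. We hide the change by moving the covariate density. Related moment matching arguments appear in Robins, Tchetgen Tchetgen, Li and van der Vaart (2009), and in Canonne, Diakonikolas, Kane and Stewart (2018).

For each cube, independently draw a uniform sign $\theta_z$ and a variable $\zeta_z$ equal to $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$. Under hypothesis $\pm$, set
$$\theta_{z,t}=\begin{cases}\theta_z,&t\le t_0,\\ \pm\theta_z(2\zeta_z^2-1),&t\text{ middle},\\ -\theta_z,&t>t_0+L.\end{cases}$$
Let $u_z$ be $1$ on the left half of $z$ and $-1$ on the right half. Relative to the uniform law on $Q\times\{-1,1\}$, give $Z_t$ the density
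$$1+\tfrac12\theta_{z,t}u_z(x)+\zeta_zb\varphi_z(x)y,\qquad x\in z.\tag{9}$$

The covariate density lies in $[\frac12,\frac32]$, and on $z$,
$$m_t=\frac{\zeta_zb\varphi_z}{1+\theta_{z,t}/2}.$$
So the regression function changes only at $t_0+L$ under $+$, and only at $t_0$ under $-$. The jump is at least $\kappa_*$ if a quarter of the $\zeta_z$ are nonzero. This fails with prior probability at most $4/B\le1/8$.

The cube labels of the observations are i.i.d. uniform whatever the parameters. Given them, the mixtures factor over cubes. In a cube with $q$ observations, expand the product of (9). Consider a monomial taking the second summand at $i$ middle and $i'$ outer times, and the third summand at $i''$ times. Its prior mean is a multiple of
$$(\pm1)^i\,E\theta_z^{i+i'}\;E[(2\zeta_z^2-1)^i\zeta_z^{i''}].$$
This depends on the hypothesis only if $i$ and $i'$ are odd and $i''\ge2$.

The two densities therefore agree unless the cube has at least four observations, including a middle one. In all cases they differ by at most $2\cdot3^qb^2$ and are at least $4^{-q}$. The cube thus contributes at most $36^qb^4$. A union bound over the four observations gives
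$$\mathsf H^2\le Bb^4\,\frac{Ln^3}{B^4}\,36^4\Big(1+\frac{35}B\Big)^n\le Cb^4L\Big(\frac nB\Big)^3.$$
Discarding the parameters with too small a jump leaves error probability at least $3/8-1/8$. This completes the proof of Theorem 1. ∎

## 8. The adaptive procedure

Put $M=\lfloor\Delta/20\rfloor$, $N=\lfloor M/2\rfloor$ and $c_0=1/(24A^4)$. Call $((i-1)M,iM]$ slot $i$, and compute $\tilde m_i$ from its central $N$ observations. Whenever the slots exist, define
$$\tilde\delta_{i,h}=\tilde m_{i+h}-\tilde m_{i-h},\qquad S_j(i,h)=\langle\Pi_j\tilde\delta_{i,h},\tilde\delta_{i,h+1}\rangle,$$
$$\hat\kappa^2(i,h)=\max_{j\le J}\{S_j(i,h)-\ell^3\sqrt{D_j}/N\}.$$

**Step 1: detection.** Flag $i$ if $\hat\kappa^2(i,1)>\kappa_*^2/2$. Form clusters by linking flagged indices at distance at most four. Let $\hat K$ be the number of clusters.

**Step 2: localisation around an index $i$.** Write $S_j=S_j(i,4)$ and $\hat\kappa^2=\hat\kappa^2(i,4)$. Set
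$$j_0=\min\{j:S_j\ge(1-c_0)\hat\kappa^2\},\qquad j_1\in\operatorname*{argmax}_{j\le J}\{S_j-D_j/N\},\qquad \hat j=\max(j_0,j_1).$$
Use (5) with $g=\Pi_{\hat j}\tilde\delta_{i,6}$ and $\tilde m_\pm=\tilde m_{i\pm7}$, on the union $W$ of slots $i-3,\dots,i+3$. Call the result $\hat\tau(i)$. If a quantity is undefined, return any value.

**Step 3: recentring.** For the first index $i$ of each cluster, compute $\hat\tau(i)$. Repeat Step 2 around $\lfloor\hat\tau(i)/M+\mathsf U\rfloor$, with $\mathsf U$ an independent uniform variable on $[0,1)$. This gives the final $\hat\tau,g,\tilde m_\pm,\hat\kappa^2$ and $W$.

**Step 4: confidence set.** Put $\chi(z)=z-z^2/2$ and
$$\lambda=\min\Big\{\frac{c_0\hat\kappa^2}{\|g\|^2},\frac1{a_n\|g\|}\Big\},\qquad z_t^\pm=\pm\lambda g(X_t)\{\tilde m_\pm(X_t)-Y_t\}.$$
With all sums inside $W$, define
$$T^-(k)=\max_{i\le k}\sum_{i<t\le k}\chi(z_t^-),\qquad T^+(k)=\max_{i\ge k}\sum_{k<t\le i}\chi(z_t^+),$$
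$$\mathcal C=\big\{k\in W:\ \max(T^-(k),T^+(k))\le x_\alpha\big\},\qquad x_\alpha=-\log(1-\sqrt{1-\alpha}).\tag{10}$$
This is a self-normalised version of Siegmund's (1988) likelihood ratio set.

The value $\kappa_*$ is used only to find the clusters.

### Proof of detection and of Theorem 2(a)

By (1), $\omega+\ell^2/\sqrt N=o(\kappa_*)$. Consider a statistic $S_j$ whose two differences estimate the same $\delta$, possibly zero. Write them as $\delta+b+\xi$ and $\delta+b'+\xi'$. Then
$$S_j=\|\Pi_j\delta\|^2+O(\kappa\omega+\omega^2)+\langle\xi,\Pi_j(\delta+b')\rangle+\langle\xi',\Pi_j(\delta+b)\rangle+\langle\xi',\Pi_j\xi\rangle.$$
Apply (4) with $x=\ell$ to these inner products and to the coordinates of $\Pi_j\xi$. Outside an event of negligible probability, simultaneously for all such statistics and all $j\le J$,
$$\big|S_j-\|\Pi_j\delta\|^2\big|\le o(\kappa^2+\kappa_*^2)+\ell^2\sqrt{D_j}/N.\tag{11}$$

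If $\delta=0$, this gives $\hat\kappa^2\le o(\kappa_*^2)$.

Suppose instead that $\kappa\ge\kappa_*$. For fixed $\gamma>0$, let $j(\gamma)$ be the first level with $\|\delta-\Pi_j\delta\|^2\le\gamma\kappa^2$. Then $D_{j(\gamma)}\le C_\gamma D(\kappa)$. By (1), $j(\gamma)\le J$ and $\ell^3\sqrt{D_{j(\gamma)}}/N=o(\kappa^2)$. Since $\gamma$ is arbitrary, (11) yields
$$\hat\kappa^2=(1+o(1))\kappa^2.$$

Thus every slot containing a change is flagged, and every flagged slot is within two of such a slot. Clusters correspond bijectively to changes, so $P(\hat K=K)\to1$.

Now fix a nonrandom centre within two slots of $\tau$. By (11), $j_0\le j(c_0/2)$, and hence $\|\delta-\Pi_{j_0}\delta\|^2\le2c_0\kappa^2$. So $\hat j$ satisfies (6). Using $2\ell^2\sqrt{D_j}\le D_j+\ell^4$ in (11), we also get
$$\|\delta-\Pi_{j_1}\delta\|^2+\frac{D_{j_1}}{2N}\le\min_{j\le J}\Big\{\|\delta-\Pi_j\delta\|^2+\frac{3D_j}{2N}\Big\}+o(\kappa^2).\tag{12}$$
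Taking $j=0$ shows that $D_{j_1}/N\le C\kappa^2$. Therefore
$$\kappa^2+D_{\hat j}/N\le C\kappa^4r.\tag{13}$$

The level is chosen from separate windows, so Proposition 7 applies conditionally on it. The error is $O_P(r)$ at each of the five possible centres, and hence at the random first centre.

Since $r=o(M)$, the final centre equals $\lfloor\tau/M+\mathsf U\rfloor$ with probability tending to one. This index is independent of the data and within one of the slot of $\tau$. This proves (a), and lets us treat the centre as nonrandom below. ∎

## 9. Limit laws and coverage

Fix $H>1$. By (2), (4), (8), (13) and Markov's inequality, the training data satisfy the following with probability at least $1-C/H-o(1)$:
$$\hat\kappa^2\sim\kappa^2,\qquad \kappa^2/4\le\|g\|^2\le H\kappa^4r,\qquad \mu_t\ge\kappa^2/(2A),$$
$$\|e_\pm\|_\infty\le C\ell^{-3},\qquad \|g\|_\infty\le C(\kappa^\nu+\ell^{-3}),$$
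$$\max_{t\in W}\big(|\langle g\delta,f_t\rangle-\mu_t|+|\langle ge_\pm,f_t\rangle|\big)\le C\kappa\omega+\frac{C\ell\|g\|}{\sqrt N}=o\big(\min(\kappa^2,\kappa/\ell)\big).\tag{14}$$
The lower bound on $\|g\|$ follows from $\langle g,\delta\rangle=\|\Pi_{\hat j}\delta\|^2+o(\kappa^2)$. The sup norm bounds follow by applying (4) to each basis coefficient.

It suffices to argue conditionally along an arbitrary sequence of such training outcomes, and then let $H\to\infty$. So $g$ and $e_\pm$ are now nonrandom. Lemma 4(ii), with $T=2+\kappa^{-2}$ and $T=n$ respectively, shows that after centring,
$$g\delta(X_t)\text{ is }C\kappa^\nu\|g\|^2\text{-bounded},\qquad ge_\pm(X_t)\text{ is }o(\|g\|^2)\text{-bounded}.\tag{15}$$

### An invariance principle

For $\lambda>0$ put $x_t=\lambda g(X_t)\varepsilon_t$, $L=(\lambda\|g\|)^{-2}$ and $\theta=\lambda\|g\|_\infty$. Suppose
$$L\to\infty,\qquad L=o(N),\qquad\theta\log L\to0.\tag{16}$$
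Then $A^{-2}\le LEx_t^2\le A^2$, $Ex_t^4\le C\theta^2/L$ and $Ex_t^8\le C$. By Lemma 4(ii) with $T=L$, the sequence $x_t^2-Ex_t^2$ is $o(1/L)$-bounded.

Write $\Sigma_u(x)=\sum_{t\le\tau+uL}x_t-\sum_{t\le\tau}x_t$. By Arzelà–Ascoli, every subsequence has a further subsequence along which $\Sigma_u(Ex^2)\to F(u)$ locally uniformly. Here $F$ is an increasing bi-Lipschitz bijection of $\mathbb R$ with $F(0)=0$.

We use the martingale functional central limit theorem (Ethier and Kurtz 1986, Theorem 7.1.4). It states that if the expected largest jump tends to zero, and the sums of squares converge in probability to a continuous deterministic function, then the martingale converges to Brownian motion with that variance function. The preceding bounds verify both conditions on $|u|\le T$. Starting the martingale at $\tau-TL$ and recentring at $\tau$ gives, along the subsequence,
$$\Sigma_u(x)\Rightarrow\mathbb W(F(u))\quad\text{locally uniformly}.\tag{17}$$

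### Proof of (b)

Take $\lambda$ from Step 4 and put $\bar\kappa=\min(\kappa,1/a_n)\to0$. Then
$$a_n^2\le L\le CHr+a_n^2=o(N),\qquad L\le\bar\kappa^{-C},\qquad \lambda\le C\bar\kappa/\kappa.$$
It follows that $\theta\le C(\bar\kappa^\nu+\ell^{-3})$, so (16) holds. Also $\lambda\|g\|^2\ge c\min(\kappa^2,\kappa/\ell)$, so $\lambda$ times the bound in (14) is $o(1/L)$. As for $x_t^2$, the centred squares $(z_t^\pm)^2$ are $o(1/L)$-bounded on $W$.

*Coverage.* For $t\le\tau$, $z_t^-=x_t-\lambda ge_-(X_t)$. Hence (14) and (15) give
$$\chi(z_t^-)=x_t-\tfrac12Ex_t^2+o(1/L)+\eta_t,$$
where the $o$-term is deterministic and uniform, and $\eta$ is $o(1/L)$-bounded. For $t>\tau$ the same expansion holds for $\chi(z_t^+)$, with $-x_t$ in place of $x_t$.

The drift is at most $-c/L$, and the fluctuations are $C/L$-bounded. By Lemma 5, sums longer than $TL$ affect $T^\pm(\tau)$ with probability at most $C/T$. Apply (17) and let $T\to\infty$. The pair $(T^-(\tau),T^+(\tau))$ converges to two independent copies of
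$$\sup_{v\ge0}\{\mathbb W(v)-v/2\},$$
which is exponential with mean one. The clock $F$ has disappeared, so the limit is the same along all subsequences. Therefore $P(\tau\in\mathcal C)\to(1-e^{-x_\alpha})^2=1-\alpha$.

*Length.* For $t>\tau$, $z_t^-=\lambda g(\varepsilon_t+\delta-e_-)$. Since $\|\delta\|_\infty\le2A$,
$$E\chi(z_t^-)\ge(1-o(1))\frac{\lambda\kappa^2}{2A}-3A^3\lambda^2\|g\|^2\ge\frac{\lambda\kappa^2}{4A}.$$
The centred sequence is $C\lambda^2\|g\|^2$-bounded, and $T^-(k)\ge\sum_{\tau<t\le k}\chi(z_t^-)$ for $k>\tau$. For $y\ge8Ax_\alpha/(\lambda\kappa^2)$, Lemma 5 gives
$$P(\mathcal C\text{ contains some }k\ge\tau+y)\le\frac{C\|g\|^2}{\kappa^4y}\le\frac{CHr}y.$$
The other side is identical, using $T^+$. Finally, $1/(\lambda\kappa^2)\le C(Hr+a_n\sqrt{Hr})$. ∎

### Proof of (c)

Now take
$$\lambda=\frac{\langle g\delta,f_\tau\rangle}{\langle g^2,p_\tau\rangle},\qquad \rho=\frac{\langle g^2,p_\tau\rangle}{\langle g\delta,f_\tau\rangle^2}.$$
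Then $\lambda\le C$ and $\rho\asymp L\asymp\|g\|^2/\kappa^4\to\infty$. Condition (16) follows as above, with $\bar\kappa=\kappa$.

By the hypothesis, (14), and $|\mu_t-\mu_\tau|\le\kappa^2\|f_t-f_\tau\|_\infty$, we have uniformly for $|t-\tau|\le T\rho$,
$$Ex_t^2\sim1/\rho,\qquad \lambda\langle g\delta,f_t\rangle\sim1/\rho,\qquad \lambda\langle ge_\pm,f_t\rangle=o(1/\rho).$$
Since $\kappa\to0$, equations (7), (15) and (17) give
$$\lambda\Psi(\tau+\lfloor u\rho\rfloor)\Rightarrow\mathbb W(u)+|u|/2.$$
Lemma 5, with $v=C\|g\|^2$ and $\mu=c\kappa^2$, shows that $(\hat\tau-\tau)/\rho$ is tight. The limit is continuous and has an almost surely unique minimiser, so the argmin continuous mapping theorem applies. ∎

### Proof of (d) and (e)

In (d), $D(\kappa)=o(N\kappa^2)$. Use $j=j(\gamma)$ in (12), with $\gamma$ arbitrarily small, and recall that $D_{j_0}\le CD(\kappa)$. This gives
$$\|\delta-\Pi_{\hat j}\delta\|^2+D_{\hat j}/N=o(\kappa^2).$$
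Hence $\|g-\delta\|=o_P(\kappa)$, and we may add $\|g-\delta\|=o(\kappa)$ to the training properties. This justifies replacing $g$ by $\delta$ in (c). Next,
$$\psi_t-\psi_t^\circ=(g-\delta)\varepsilon_t+\tfrac12\mathrm s_t(g-\delta)\delta-\tfrac12g(e_-+e_+).$$
Over $T\kappa^{-2}$ observations, the maximal partial sum of each term is $o_P(1)$. For the first use Doob's inequality, for the second Cauchy–Schwarz, and for the third (14) and (15). This proves (d).

For (e), both $\hat\tau-\tau$ and $\hat\tau^\circ-\tau$ are tight, the latter by Lemmas 4 and 5. The bound of Lemma 5 passes to $Z^*$, whose criterion therefore has a smallest minimiser.

On a fixed window around $\tau$, both $\Psi$ and $\Psi^\circ$ are constant along stretches without visits to $Q$. By hypothesis, the values of $\Psi^\circ$ on different stretches differ by amounts bounded away from zero in probability. By (d), the smallest minimisers on the window agree with probability tending to one. Convergence in total variation identifies their limit law. Let the window grow. ∎

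## 10. Proof of Corollary 3

Assumptions (A1) and (E) are immediate. Iterating the recursion $d$ times gives
$$|X_{t+d}|_\infty\le\vartheta|X_t|_\infty+C\sum_{i=0}^{d-1}(1+|\zeta_{t+i}|).$$
So all $d$-step kernels satisfy a common drift inequality for $V(x)=|x|_\infty$, and $\sup_tEV(X_t)<\infty$.

Their densities are products of $d$ shifted and rescaled innovation densities. They are uniformly bounded above, and uniformly bounded below when both endpoints lie in a compact set. Together with the moment bound, this proves (A2).

We use Hairer and Mattingly's form of Harris' theorem (*Yet another look at Harris' ergodic theorem for Markov chains*, 2011). If $PV\le\vartheta V+C$ and $P$ is uniformly minorised on a sufficiently large sublevel set of $V$, then $P$ strictly contracts the distance $\int(1+\gamma V)\,d|\mu-\mu'|$ between probability measures. Both $\gamma>0$ and the contraction factor depend only on the drift and minorisation constants.

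All our $d$-step kernels thus contract the same distance. Composing them proves (A3), including across changes.

Suppose $\sup_{\mathbb R^d}|\delta|\to0$. Then the transition kernels before and after the change differ by $o(1)$ uniformly in total variation, and their $d$-step densities differ by $o(1)$ in sup norm. Replacing the last $T$ transitions by pre-change transitions costs $o(1)$. Hence, for $|t-\tau|\le\Delta/2$, the law of $X_t$ is within $Ce^{-cT}+o(1)$ of the pre-change stationary law. Let $T\to\infty$ and apply one further $d$-step kernel. This gives $\|f_t-f_\tau\|_\infty\to0$ uniformly on the required range. Since $p_t=\sigma^2f_tE\zeta_1^2$, the hypotheses of Theorem 2(c) follow.

For fixed $m_\pm$, contraction gives local convergence in total variation to the autoregression that is stationary under $m_-$ up to time zero and then evolves under $m_+$. Suppose $\delta\ne0$ almost everywhere on $Q$. A sum of oracle scores ending at a visit $t$ to $Q$ is, given $\mathcal G_t$, a nonconstant affine function of $\zeta_t$. It is therefore nonzero almost surely. Every sum over an interval containing a visit equals one of these countably many sums. This verifies the hypotheses of Theorem 2(e). ∎
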